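\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\ba}{\boldsymbol a}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Many-body Epstein zeta functions]{Poles and a Kronecker limit formula for many-body Epstein zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
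\subjclass[2020]{Primary: 11E45, 11M32. Secondary: 05B35, 11F20, 52C35}
\keywords{Epstein zeta function, graph zeta function, Kronecker limit formula, matroid, modular graph function, polar divisor}

\begin{document}

\begin{abstract}
Graph zeta functions are the many-body lattice sums of long-range lattice models. We determine their polar divisor for every graph and every lattice, in any dimension. The poles are indexed by the contractions of the graph that have no cut vertex. We also compute the values and first derivatives at all nonpositive even points. At the origin these are given by the chromatic polynomial of the graph and the Epstein zeta function of the lattice. The results hold for arbitrary families of integral linear forms, and include a Kronecker limit formula for modular graph functions.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Lambda\subset\R^d$ be a lattice of covolume $v$, and let $\psi$ be a unitary character of $\Lambda$. The \textit{Epstein zeta function} is
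$$\zeta_\Lambda(s,\psi):=\sum_{0\neq\lambda\in\Lambda}\frac{\psi(\lambda)}{|\lambda|^{s}},\qquad \Re(s)>d.$$
Trivial characters will be dropped from the notation. Three facts about this function are classical \cite{Epstein,Siegel}. It extends meromorphically to $\C$, with at most one pole, at $s=d$. It equals $-1$ at the origin and vanishes at the negative even integers. For $d=2$, its derivative at the origin is given by Kronecker's limit formulas.

The Epstein zeta function describes the interaction of two particles. Interactions among more particles are indexed by graphs. Let $\Gamma$ be a connected loopless multigraph with vertices $0,1,\ldots,r$ and $N\geq1$ edges. Its \textit{graph zeta function} is
$$\zeta_\Gamma(\bs):=\sideset{}{'}\sum_{x_1,\ldots,x_r\in\Lambda}\ \prod_{e=\{p,q\}}|x_p-x_q|^{-s_e},\qquad x_0:=0,\quad \Re(s_e)>d.$$
Here and below, a primed sum runs over the terms in which no base of a power is zero. For example, the triangle gives the three-body sum
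\begin{equation}\label{triangle}
\zeta_{K_3}(s_1,s_2,s_3)=\sideset{}{'}\sum_{x,y\in\Lambda}|x|^{-s_1}|x+y|^{-s_2}|y|^{-s_3}.
\end{equation}

Buchheit and Busse \cite{BB} treated cycles by writing $\zeta_\Gamma$ as an integral of a product of Epstein zeta functions. Buchheit and Rupp \cite{BR} developed methods for evaluating the sums attached to general graphs, which appear in the perturbation series of long-range quantum lattice models \cite{Duft}. For a planar graph, $\zeta_\Gamma$ is a Feynman amplitude of the dual graph on a flat torus, and Dang and Zhang \cite{DZ} study the continuation of such amplitudes. General continuation theorems for Dirichlet series attached to polynomials, such as those of \cite{Essouabri}, provide only lists of possible poles. The true poles are known for certain series of linear forms over a single cone: see \cite{AET} for the Euler--Zagier functions and \cite{Matuzas} for zeta functions of root systems.

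To our knowledge, neither the poles nor the special values of $\zeta_\Gamma$ have been determined, or conjectured, for general $\Gamma$ and $\Lambda$. In this article we establish the counterparts of all three classical facts.

The function $\zeta_\Gamma$ factors at a cut vertex, so for the poles it is enough to consider graphs without one. Call a partition $\PP$ of the vertex set \textit{contractible} if it has $|\PP|\geq2$ blocks and each block induces a connected subgraph. Let $B(\PP)$ be the set of edges joining different blocks. Let $\Gamma/\PP$ be the multigraph with vertex set $\PP$ and edge set $B(\PP)$.

\begin{theorem}\label{thm:graph-poles}
Suppose that $\Gamma$ has no cut vertex. Then $\zeta_\Gamma$ extends meromorphically to $\C^N$. Its poles are simple, and they are exactly the hyperplanes
$$\sum_{e\in B(\PP)}s_e=d(|\PP|-1)-2m.$$
Here $\PP$ is a contractible partition such that $\Gamma/\PP$ has no cut vertex, and $m\in\Z_{\geq0}$. For the partition into singletons only $m=0$ occurs.
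\end{theorem}

In particular, the polar divisor depends on $\Lambda$ only through $d$. Our second result concerns the restriction to the diagonal.

\begin{theorem}\label{thm:graph-values}
Let $P_\Gamma$ be the chromatic polynomial of $\Gamma$. The function $\zeta_\Gamma(s,\ldots,s)$ vanishes at every negative even integer, and
$$\zeta_\Gamma(s,\ldots,s)=P_\Gamma'(0)\bigl(1-N\zeta_\Lambda'(0)\,s\bigr)+O(s^2).$$
\end{theorem}

For instance, $P_\Gamma'(0)$ equals $(-1)^{n-1}(n-1)$ for the $n$-cycle and $(-1)^{n-1}(n-1)!$ for the complete graph $K_n$.

Graphs play no special role in the proofs. Let $L_1,\ldots,L_N$ be nonzero linear forms with integer coefficients that span the dual of $V=\R^r$. Repetitions are allowed. Each $L_i$ induces a map from $\Lambda^r=\Lambda\otimes\Z^r$ to $\Lambda$. For a unitary character $\chi$ of $\Lambda^r$, define the \textit{many-body Epstein zeta function}
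$$Z(\bs,\chi):=\sideset{}{'}\sum_{x\in\Lambda^r}\frac{\chi(x)}{|L_1(x)|^{s_1}\cdots|L_N(x)|^{s_N}}.$$
The series converges absolutely when all $\Re(s_i)>d$, because $(L_1,\ldots,L_N)$ embeds $\Lambda^r$ in $\Lambda^N$.

A \textit{flat} is an intersection of some of the hyperplanes $\ker L_i\subset V$, the empty intersection being $V$. For a flat $X$, put
$$B(X):=\{i:L_i|_X\neq0\},\qquad \Lambda_X:=\Lambda\otimes(X\cap\Z^r).$$
We call $X\neq\{0\}$ \textit{connected} if there is no decomposition $X=X'\oplus X''$ into nonzero subspaces such that every $L_i$ vanishes on $X'$ or on $X''$. We call $X$ \textit{split} if $X+\bigcap_{i\in B(X)}\ker L_i=V$. For a set $B$ of indices, write $s_B:=\sum_{i\in B}s_i$, and define $a_B$ and $n_B$ in the same way.

\begin{theorem}\label{thm:poles}
The function $Z(\bs,\chi)$ extends meromorphically to $\C^N$, and its poles are simple. If $\chi$ is trivial, they are exactly the hyperplanes
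$$s_{B(X)}=d\dim X-2m,$$
where $X$ is a connected flat, $m\in\Z_{\geq0}$, and $m=0$ if $X$ is split. For general $\chi$, every pole is one of these hyperplanes for which $\chi$ is trivial on $\Lambda_X$.
\end{theorem}

The residues are given in Proposition \ref{prop:residue}. To state the special values, order the flats by reverse inclusion. Let $\mu(X):=\mu(V,X)$ be the M\"obius function, and put $\mu_0:=\mu(\{0\})$. If $\dim X=1$, let $u_X$ generate $X\cap\Z^r$, and put $\chi_X(\lambda):=\chi(\lambda\otimes u_X)$.

\begin{theorem}\label{thm:values}
Let $\ba\in\R_{>0}^N$ and $\bn\in\Z_{\geq0}^N$, and put $|\bn|:=\sum_i n_i$. The function $\varepsilon\mapsto Z(-2\bn+\varepsilon\ba,\chi)$ is holomorphic at $\varepsilon=0$. For $\bn=0$,
$$Z(\varepsilon\ba,\chi)=\mu_0+\varepsilon\sum_{\dim X=1}\mu(X)\sum_{i\in B(X)}a_i\Bigl(\zeta_\Lambda'(0,\chi_X)+\log|L_i(u_X)|\Bigr)+O(\varepsilon^2).$$
For $\bn\neq0$, with the convention $0^0=1$,
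$$Z(-2\bn+\varepsilon\ba,\chi)=\varepsilon\sum_{\dim X=1}\mu(X)\,a_{B(X)}\,\zeta_\Lambda'(-2|\bn|,\chi_X)\prod_{i=1}^NL_i(u_X)^{2n_i}+O(\varepsilon^2).$$
\end{theorem}

Many polar hyperplanes may pass through $-2\bn$. Even so, the limit does not depend on the direction $\ba$, and the derivative is linear in $\ba$. For $\Lambda=\Z$, trivial $\chi$ and equal exponents, the expansion at the origin and the vanishing at negative even integers are due to Au and Onodera \cite{AO}.

Another special case occurs in string theory. Let $\Gamma$ be a connected bridgeless graph with $N\geq1$ oriented edges. For $\Im\tau>0$, put
$$\mathcal C_\Gamma(s;\tau):=\sum_{p}\ \prod_e\left(\frac{\Im\tau}{|p_e|^2}\right)^{s},$$
where $p$ runs over the nowhere-zero flows on $\Gamma$ with values in $\Z+\tau\Z$. At positive integers $s$ in the range of convergence, this is a modular graph function \cite{DGGV} up to a power of $\pi$.

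\begin{corollary}\label{cor:mgf}
Let $F_\Gamma$ be the flow polynomial of $\Gamma$, and let $\eta$ be the Dedekind eta function. Then
$$\mathcal C_\Gamma(s;\tau)=F_\Gamma(0)\Bigl(1+Ns\log\bigl(4\pi^2\,\Im\tau\,|\eta(\tau)|^4\bigr)\Bigr)+O(s^2).$$
\end{corollary}

The proofs write $Z$ as the Mellin transform of a theta series. We divide the domain of integration into the sectors of Hepp and Speer \cite{Hepp,Speer}, and we remove the excluded lattice points by M\"obius inversion. These two tools are combined in \cite{AO} to compute a value and a first derivative. There the kernel is exponential, whereas ours is Gaussian and is analyzed by Poisson summation.

Each sector has many poles that $Z$ does not have, so the main task is to decide which ones survive in the sum. A residue cancels when its integrand is homogeneous under an additional scaling. This is the vanishing of scaleless integrals in quantum field theory. It is a continuous form of the vanishing of generating functions of cones that contain a line \cite{Lawrence}, and a tropical version for matroids appears in \cite{Panzer}. We show that no other residue cancels, by an induction that uses a theorem of Tutte on connected matroids.

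Two questions remain open. For nontrivial $\chi$, we do not prove that all the hyperplanes permitted by Theorem \ref{thm:poles} are poles. We also do not decide which poles survive on the diagonal $s_1=\cdots=s_N$, where several hyperplanes can meet.

Section 2 collects facts on flats and Symanzik polynomials. Section 3 proves the vanishing and nonvanishing results for sums over sectors. Theorems \ref{thm:poles} and \ref{thm:values} are proved in Sections 4 and 5, and Section 6 treats the special cases.

\section{Preliminaries}
\subsection{Flats and connected families}
Write $[N]:=\{1,\ldots,N\}$ and $X_I:=\bigcap_{i\in I}\ker L_i$. Every flat satisfies $X=X_{[N]\setminus B(X)}$. A point $x\in\Lambda^r$ lies in $\Lambda_{X_I}$ exactly when $L_i(x)=0$ for all $i\in I$.

\begin{lemma}\label{lem:mobius}
Let $X$ be a flat and let $x\in\Lambda^r$. Then
$$\sum_{Y\supset X,\ x\in\Lambda_Y}\mu(Y)=\begin{cases}1&\text{if }L_i(x)\neq0\text{ for all }i\notin B(X),\\0&\text{otherwise},\end{cases}$$
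where $Y$ runs over flats.
\end{lemma}
\begin{proof}
Put $I:=\{i\notin B(X):L_i(x)=0\}$. The sum runs over the flats containing $X_I$. It therefore equals $1$ if $X_I=V$, and $0$ otherwise. Finally, $X_I=V$ holds only for $I=\varnothing$.
\end{proof}

Let $(\ell_i)_{i\in B}$ be a nonempty finite family of linear forms on a real vector space $W$. We call it \textit{connected} if the forms are nonzero, span $W^*$, and define a connected matroid. Thus a flat $X$ is connected if and only if $(L_i|_X)_{i\in B(X)}$ is connected.

\begin{lemma}\label{lem:tutte}
Let $(\ell_j)_{j\in B}$ be connected, with $|B|\geq2$, and let $i\in B$. Then the forms $\ell_j$, $j\neq i$, span $W^*$. Moreover, at least one of the deletion $(\ell_j)_{j\neq i}$ and the contraction $(\ell_j|_{\ker\ell_i})_{j\neq i}$ is connected.
\end{lemma}
\begin{proof}
A connected matroid on at least two elements has no loop and no coloop. This gives the first assertion. If $|B|=2$, then $\dim W=1$ and the deletion is connected. If $|B|\geq3$, apply Tutte's theorem: for every element of a connected matroid, its deletion or its contraction is connected \cite{Tutte}, \cite[Theorem~4.3.1]{Oxley}.
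\end{proof}

\subsection{Sectors and Symanzik polynomials}
Let $\sigma=(i_1,\ldots,i_n)$ be an ordering of a finite set $B$. Its \textit{sector} is the region $t_{i_1}\geq\cdots\geq t_{i_n}$ of $(0,\infty)^B$, and its \textit{tails} are the sets $B_j:=\{i_j,\ldots,i_n\}$. On the sector we use the coordinates
$$t_{i_j}=z_1z_2\cdots z_j,\qquad z_1>0,\quad 0<z_2,\ldots,z_n\leq1.$$
Thus $z_j$ rescales exactly the variables indexed by $B_j$, and
$$\prod_{i\in B}t_i^{s_i}\frac{dt_i}{t_i}=\prod_{j=1}^nz_j^{s_{B_j}}\frac{dz_j}{z_j}.$$

Now let $(\ell_i)_{i\in B}$ span $W^*$, with zero forms allowed. For a basis $e_1,\ldots,e_k$ of $W$ and $b\in(\R^d)^B$, define
\begin{equation}\label{US}
U(t):=\det\Bigl(\sum_{i\in B}t_i^2\ell_i(e_p)\ell_i(e_q)\Bigr)_{p,q},\qquad
S(t;b):=\min_{w\in\R^d\otimes W}\ \sum_{i\in B}t_i^2|\ell_i(w)+b_i|^2.
\end{equation}
We put $U=1$ if $W=\{0\}$. A change of basis multiplies $U$ by a positive constant. The functions $U$ and $S$ are homogeneous in $t$, of degrees $2k$ and $2$. By the Cauchy--Binet formula, $U$ has degree at most $2$ in each $t_i$. By Cramer's rule, $SU$ is a polynomial in $t$ and $b$, quadratic in $b$. For Feynman graphs, $U$ and $SU$ are the two Symanzik polynomials.

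\begin{lemma}\label{lem:gram}
Let $k\geq1$, and fix an ordering of $B$, written as $(1,\ldots,n)$. There are a basis $e_1,\ldots,e_k$ of $W$ and indices $j_1<\cdots<j_k$, with $\ell_{j_p}\neq0$, such that
$$\sum_it_i^2\ell_i(e_p)\ell_i(e_q)=t_{j_p}t_{j_q}A_{pq}.$$
The entries of $A$ are polynomials in $z_2,\ldots,z_n$, and $A$ is positive definite on the closed cube $[0,1]^{n-1}$. If the forms are integral on a lattice in $W$, the basis can be chosen to be a basis of that lattice.
\end{lemma}
\begin{proof}
Let $j_1<\cdots<j_k$ be the indices at which the dimension of $W_j:=\bigcap_{i\leq j}\ker\ell_i$ drops. Choose the basis so that $e_{p+1},\ldots,e_k$ span $W_{j_p}$. When this flag is rational, such a basis exists among the bases of the lattice. We then have $\ell_i(e_p)=0$ for $i<j_p$, and $\ell_{j_p}(e_p)\neq0$.

Put $D_{ip}:=(t_i/t_{j_p})\ell_i(e_p)$, so that $A=D^{\mathsf T}D$. Each entry of $D$ is a constant multiple of a monomial in $z_2,\ldots,z_n$. The rows $j_1,\ldots,j_k$ form a triangular matrix with constant nonzero diagonal. Hence $D$ has rank $k$ on the whole cube.
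\end{proof}

It follows that, in every sector, $U^{-d/2}S^m$ is a Laurent monomial in $z$ times a function that is analytic on the closed cube. It therefore has a Laurent expansion at $z=0$, which we may rewrite in Laurent monomials in $t$.

\begin{lemma}\label{lem:negative}
Let $W\neq\{0\}$ and $m\in\Z_{\geq0}$. In any sector, every monomial in the expansion of $U^{-d/2}S^m$ contains some $t_i$ to a negative power.
\end{lemma}
\begin{proof}
Use the basis of Lemma \ref{lem:gram}, and put $l:=j_1$ and $T:=t_{j_1}\cdots t_{j_k}$. The polynomial $\det A=U/T^2$ has a positive constant term and contains only nonpositive powers of $t_l$. The expansion of any real power of $\det A$ has the same two properties.

Since $\ell_l\neq0$, we can choose $w$ with $\ell_l(w)+b_l=0$. This shows that $S$ stays bounded as $t_l\to\infty$, so $SU$ has degree at most $2$ in $t_l$. Therefore $S=(SU/T^2)(\det A)^{-1}$ contains only nonpositive powers of $t_l$. In the expansion of $U^{-d/2}S^m=T^{-d}(\det A)^{-d/2}S^m$, the exponent of $t_l$ is thus always at most $-d$.
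\end{proof}

\section{Mellin transforms over sectors}
\subsection{A single sector}
Call a function $f(z)$ \textit{tame} if, for some integer $M$, the product $(z_1\cdots z_n)^Mf$ extends smoothly to $[0,\infty)\times[0,1]^{n-1}$, and all derivatives of the extension decay faster than any power of $z_1$, uniformly in the other variables. We use the same word for functions on a cube, with no decay condition. Let $[z_j^p]f$ denote the coefficient of $z_j^p$ in the expansion at $z_j=0$. It is a tame function of the remaining variables. Put
$$\M f(w):=\int f(z)\prod_jz_j^{w_j}\frac{dz_j}{z_j},\qquad \Re(w_j)>M.$$

\begin{lemma}\label{lem:mellin}
If $f$ is tame, then $\M f$ extends meromorphically to all $w$, with at most simple poles along the hyperplanes $w_j=c$, $c\in\Z$. The residue along $w_j=c$ is $\M([z_j^{-c}]f)$. Near an integer point $(c_j)$, the function $\M f(w)\prod_j(w_j-c_j)$ is holomorphic.
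\end{lemma}
\begin{proof}
The range $z_1\geq1$ contributes a function that is entire in $w_1$. On $0<z_j\leq1$, Taylor's formula gives
$$f=\sum_{p=-M}^{K-1}z_j^p\,[z_j^p]f+z_j^Kf_K,$$
where $f_K$ is tame and smooth up to $z_j=0$. Integration in $z_j$ turns the $p$-th term into $[z_j^p]f/(w_j+p)$. It turns the remainder into a function that is holomorphic for $\Re(w_j)>-K$ and tame in the other variables. Repeat this for each variable and let $K\to\infty$.
\end{proof}

\subsection{Scaleless integrals}
Let $G$ be a smooth function on $(0,\infty)^B$, homogeneous of degree $-c$, such that $G|_{z_1=1}$ is tame in every sector. On the hyperplane $s_B=c$ in $\C^B$, define the meromorphic function
$$J(G):=\sum_\sigma\M\bigl(G|_{z_1=1}\bigr)(s_{B_2},\ldots,s_{B_n}),$$
where $\sigma$ runs over the orderings of $B$. Each term is continued separately, because the terms need not have a common domain of convergence. For $|B|=1$ we have $J(G)=G(1)$. By Lemma \ref{lem:gram}, the definition applies to $G=PU^{-\alpha}$ whenever $P$ is a homogeneous polynomial and $2\alpha\in\Z$.

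\begin{lemma}\label{lem:scaleless}
Suppose that $U$ is homogeneous, possibly of degree zero, in the variables $(t_i)_{i\in B'}$, where $\varnothing\neq B'\subsetneq B$. Then $J(PU^{-\alpha})=0$ for all such $P$ and $\alpha$.
\end{lemma}
\begin{proof}
By linearity we may assume that $P$ is a monomial. Then $G=PU^{-\alpha}$ is homogeneous of some degree $e$ in $(t_i)_{i\in B'}$. When $s_B=c$, the function $\phi:=G\prod_it_i^{s_i}$ is invariant under simultaneous scaling of all variables. In the coordinates $\log t_i$ it is therefore a function on $\R^B/\R(1,\ldots,1)$.

The sectors form a complete simplicial fan in this quotient. The measures $\prod_{j\geq2}dz_j/z_j$ all come from one Haar measure, since the changes of coordinates are unimodular. The derivative of $\phi$ along the indicator vector of $B'$ is $(e+s_{B'})\phi$.

Fix a sector, and take $\Re(s_{B_2}),\ldots,\Re(s_{B_n})$ large. By the divergence theorem, $e+s_{B'}$ times the integral of $\phi$ over the sector equals the sum of the outward fluxes through its facets $z_j=1$. Each flux is a Mellin transform of a tame function, so the identity continues meromorphically. Every facet belongs to two sectors, and its two fluxes are given by the same integral with opposite signs. Summing over the sectors gives $(e+s_{B'})J(G)=0$. The factor $e+s_{B'}$ is not identically zero on $s_B=c$, so $J(G)=0$.
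\end{proof}

\subsection{A nonvanishing result}
Positivity of $G$ does not by itself imply $J(G)\neq0$, as Lemma \ref{lem:scaleless} shows. For connected families and the functions that we need, it does.

\begin{proposition}\label{prop:nonzero}
Let $(\ell_i)_{i\in B}$ be connected, and let $m\in\Z_{\geq0}$. Let $\nu$ be a positive measure on $(\R^d)^B$ with $\int(1+|b|)^{2m}d\nu<\infty$, and put
$$G(t):=U(t)^{-d/2}\int S(t;b)^m\,d\nu(b).$$
If $G$ is not identically zero, then neither is $J(G)$.
\end{proposition}
\begin{proof}
We use induction on $|B|$. For $|B|=1$ we have $J(G)=G(1)>0$. Let $|B|\geq2$, fix $i\in B$, and put $B':=B\setminus\{i\}$. Let $-c$ be the degree of $G$.

\smallskip
\noindent\emph{Step 1: two residues of $J(G)$.}
On the hyperplane $s_B=c$, the level sets of a tail sum $s_{B_j}$, $j\geq2$, are parallel to those of $s_i$ only if $B_j=\{i\}$ or $B_j=B'$. So a pole along $s_i=\text{constant}$ can come only from the sectors in which $i$ is last or first.

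By Lemma \ref{lem:tutte}, $U':=U|_{t_i=0}$ is positive. Hence $G$ is analytic at $t_i=0$, and we can write
$$G=t_i^eG'+O(t_i^{e+1})\qquad(t_i\to0)$$
with $e\geq0$ and a nonzero function $G'$ of $(t_j)_{j\in B'}$. The sectors in which $i$ is last give poles in $s_i$ only at integers $\leq-e$. By Lemma \ref{lem:mellin}, their total residue at $s_i=-e$ is $J(G')$.

Next let $t_i\to\infty$. Then $U/t_i^2$ tends to the determinant $U''$ of the contraction, for a suitable basis of $\ker\ell_i$. The function $S$ increases to
$$S'':=\min_{\ell_i(w)+b_i=0}\ \sum_{j\in B'}t_j^2|\ell_j(w)+b_j|^2.$$
Hence $t_i^dG$ tends to $G'':=(U'')^{-d/2}\int(S'')^md\nu$. In a sector in which $i$ is first, $G|_{z_1=1}$ therefore has leading term $z_2^{d-c}G''$, with $G''$ evaluated at $z_1=z_2=1$. These sectors give poles in $s_i$ only at integers $\geq d$, and their total residue at $s_i=d$ is $-J(G'')$.

The two ranges are disjoint. It thus suffices to prove that $J(G')\neq0$ or $J(G'')\neq0$. By Lemma \ref{lem:tutte}, one of the next two steps applies.

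\smallskip
\noindent\emph{Step 2: the contraction is connected.}
Choose $w_0\in W$ with $\ell_i(w_0)=1$. Then $S''$ is the function $S$ of the contraction, evaluated at the shifts $b_j-\ell_j(w_0)b_i$. So $G''$ has the form in the proposition, for a pushforward of $\nu$. It is nonzero because $S''\geq S$. By induction, $J(G'')\neq0$.

\smallskip
\noindent\emph{Step 3: the deletion is connected.}
The functions $U'$ and $S':=S|_{t_i=0}$ are those of the deletion. If $\int(S')^md\nu$ is not identically zero, then $e=0$ and the induction hypothesis applies to $G'$.

Otherwise $m\geq1$, and for $\nu$-almost every $b$ there is a unique $w_b$ with $\ell_j(w_b)+b_j=0$ for all $j\in B'$. Put $\beta(b):=\ell_i(w_b)+b_i$. Translating $w$ by $w_b$ and minimizing gives
$$S=t_i^2\,|\beta(b)|^2\,U'/U.$$
Since $G\neq0$, the constant $\int|\beta|^{2m}d\nu$ is positive. So $e=2m$, and $G'$ is a positive multiple of $(U')^{-d/2}$. The induction hypothesis with $m=0$ gives $J(G')\neq0$.
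\end{proof}

\section{Poles of the many-body Epstein zeta function}
\subsection{Theta series}
For $t\in(0,\infty)^N$ and a flat $Y$, put
$$Q_t(x):=\sum_{i=1}^Nt_i^2|L_i(x)|^2,\qquad\theta_Y(t):=\sum_{x\in\Lambda_Y}\chi(x)e^{-\pi Q_t(x)}.$$
Lemma \ref{lem:mobius} with $X=\{0\}$ gives
\begin{equation}\label{Theta}
\Theta(t):=\sum_{\substack{x\in\Lambda^r\\ \text{all }L_i(x)\neq0}}\chi(x)e^{-\pi Q_t(x)}=\sum_Y\mu(Y)\theta_Y(t).
\end{equation}
Let
$$\gamma(s):=\int_0^\infty e^{-\pi t^2}t^s\frac{dt}t=\tfrac12\pi^{-s/2}\Gamma(s/2).$$
This function has no zeros, and its poles are simple and lie at $0,-2,-4,\ldots$. Write $\Theta_\sigma$ for $\Theta$ in the coordinates of an ordering $\sigma$ of $[N]$. Termwise integration gives, for large $\Re(s_i)$,
\begin{equation}\label{rep}
Z(\bs,\chi)\prod_{i=1}^N\gamma(s_i)=\int_{(0,\infty)^N}\Theta(t)\prod_it_i^{s_i}\frac{dt_i}{t_i}=\sum_\sigma\M\Theta_\sigma(s_{B_1},\ldots,s_{B_N}).
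\end{equation}

\begin{lemma}\label{lem:tame}
Every $\Theta_\sigma$ is tame.
\end{lemma}
\begin{proof}
Let $Y$ be a flat of dimension $k\geq1$. Apply Lemma \ref{lem:gram} to the forms $L_i|_Y$ and the lattice $Y\cap\Z^r$, and put $\tau_p:=t_{j_p}$. Poisson summation gives
$$\theta_Y=\frac{1}{v^k(\tau_1\cdots\tau_k)^d(\det A)^{d/2}}\sum_\xi e^{-\pi E_\xi},\qquad E_\xi:=\sum_{p,q}(A^{-1})_{pq}\frac{\xi_p\cdot\xi_q}{\tau_p\tau_q}.$$
Each $\xi_p$ runs over a translate of the dual lattice of $\Lambda$, determined by $\chi$. The term $\xi=0$, if it occurs, equals $1$.

Let $\xi\neq0$, and let $p$ be the largest index with $\xi_p\neq0$. Then $|\xi_p|$ is bounded below, and $\tau_p\leq\tau_q\leq z_1$ for $q\leq p$. Hence
$$\pi E_\xi\geq c_0\bigl(\tau_p^{-2}+|\xi|^2z_1^{-2}\bigr)$$
for a constant $c_0>0$. Each variable $z_l$ that occurs in a denominator of $E_\xi$ satisfies $z_l^{-1}\leq(1+z_1)\tau_p^{-1}$. So any fixed derivative of $e^{-\pi E_\xi}$ is bounded by a constant times
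$$\bigl((1+z_1)(1+|\xi|)(1+\tau_p^{-1})\bigr)^K\exp\bigl(-c_0\tau_p^{-2}-c_0|\xi|^2z_1^{-2}\bigr)$$
for some $K$. This bound tends to zero with $\tau_p$, so the term extends smoothly by zero to $\tau_p=0$. The bounds are also summable over $\xi$, locally uniformly, and their sum grows at most polynomially in $z_1$. By \eqref{Theta}, the function $h:=(z_1\cdots z_N)^{dr}\Theta_\sigma$ is smooth on $[0,\infty)\times[0,1]^{N-1}$, and each of its derivatives has polynomial growth.

It remains to prove decay. Let $\delta$ be the length of a shortest nonzero vector of $\Lambda$. Every $x$ occurring in $\Theta$ satisfies $Q_t(x)\geq\delta^2z_1^2$, so
$$|\Theta(t)|\leq e^{-\pi\delta^2z_1^2/2}\sum_{x\in\Lambda^r}e^{-\pi Q_t(x)/2}.$$
The estimates above apply to the last sum, and therefore $h$ decays exponentially in $z_1$. On the unit cubes $[j,j+1]\times[0,1]^{N-1}$ we have the interpolation inequality $\|h\|_{C^q}^2\ll_q\|h\|_{C^0}\|h\|_{C^{2q}}$. It shows that all derivatives of $h$ decay exponentially as well.
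\end{proof}

By Lemma \ref{lem:mellin}, the right side of \eqref{rep} is meromorphic on $\C^N$, with at most simple poles along the hyperplanes $s_B=c$, where $\varnothing\neq B\subset[N]$ and $c\in\Z$. The same then holds for $Z$.

Fix such a set $B$, put $I:=[N]\setminus B$, and write $t=(t_I,t_B)$ for the two groups of variables. For a flat $W\subset X_I$, apply \eqref{US} to the family $(L_i|_W)_{i\in B}$, using a basis of $W\cap\Z^r$ and the shifts $b_i=L_i(y)$. Denote the resulting functions by $U_W(t_B)$ and $S_W(t_B;y)$. The second depends only on $y$ modulo $\R^d\otimes W$.

\begin{lemma}\label{lem:expansion}
Let $Y$ be a flat, and put $W:=Y\cap X_I$ and $k:=\dim W$. Fix $t$ and let $\kappa\downarrow0$. If $\chi$ is nontrivial on $\Lambda_W$, then $\theta_Y(t_I,\kappa t_B)$ decays faster than every power of $\kappa$. Otherwise it has the asymptotic expansion
$$\sum_{m\geq0}\frac{(-\pi)^m\kappa^{2m-dk}}{m!\,v^k}\sum_{y\in\Lambda_Y/\Lambda_W}\chi(y)\exp\Bigl(-\pi\sum_{i\in I}t_i^2|L_i(y)|^2\Bigr)\frac{S_W(t_B;y)^m}{U_W(t_B)^{d/2}}.$$
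\end{lemma}
\begin{proof}
The forms indexed by $I$ are constant on each coset $y+\Lambda_W$. Complete the square in the remaining part of $Q$, and apply Poisson summation on the coset. The nonzero frequencies contribute $O(e^{-c_1/\kappa^2})$ for some $c_1>0$, uniformly in $y$. The zero frequency occurs only if $\chi$ is trivial on $\Lambda_W$, and it contributes
$$\chi(y)\,v^{-k}\kappa^{-dk}\,U_W^{-d/2}\,e^{-\pi\kappa^2S_W(t_B;y)}.$$
The form $\sum_{i\in I}t_i^2|L_i(y)|^2$ is positive definite on $\R^d\otimes(Y/W)$. We may therefore sum the errors over $y$ against its Gaussian. For the same reason we may expand $e^{-\pi\kappa^2S_W}$ to any finite order inside the sum.
\end{proof}

\subsection{Residues}
\begin{proposition}\label{prop:residue}
Every pole of $Z(\bs,\chi)$ is a hyperplane $s_B=d\dim X-2m$, where $X$ is a connected flat, $B=B(X)$, $m\in\Z_{\geq0}$, and $\chi$ is trivial on $\Lambda_X$. On such a hyperplane, when $\Re(s_i)$ is large for $i\notin B$, the residue with respect to $s_B$ is
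\begin{equation}\label{residue}
\frac{(-\pi)^m}{m!\,v^{\dim X}\prod_{i\in B}\gamma(s_i)}\ J\Biggl(U_X^{-d/2}\sideset{}{'}\sum_{y\in\Lambda^r/\Lambda_X}\frac{\chi(y)\,S_X(t_B;y)^m}{\prod_{i\notin B}|L_i(y)|^{s_i}}\Biggr).
\end{equation}
\end{proposition}
\begin{proof}
Fix a hyperplane $s_B=c$. If $|B|=1$ and $c\in-2\Z_{\geq0}$, the factor $\gamma$ in \eqref{rep} absorbs the pole, so $Z$ has none. This agrees with \eqref{residue} whenever that formula applies. We exclude this case from now on.

\smallskip
\noindent\emph{Step 1: separate the two groups of variables.}
Let $C(t_I,t_B)$ be the coefficient of $\kappa^{-c}$ in the expansion of $\Theta(t_I,\kappa t_B)$. By Lemma \ref{lem:expansion}, the function $C(t_I,\cdot)$ lies in a fixed finite-dimensional space. That space is spanned by functions $PU_W^{-d/2-m}$ of degree $-c$, where $W\subset X_I$ and $d\dim W-2m=c$.

Only orderings that have $B$ as a tail, say $B=B_j$, contribute to the residue of \eqref{rep}. Such an ordering consists of an ordering of $I$ followed by one of $B$. Suppose first that $I\neq\varnothing$, and put $\hat t_B:=t_B/t_{i_j}$. Then
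$$[z_j^{-c}]\Theta_\sigma=t_{i_{j-1}}^{-c}\,C(t_I,\hat t_B).$$
On $s_B=c$, the factor $t_{i_{j-1}}^{-c}$ cancels the factor $t_{i_{j-1}}^{s_B}$ in the Mellin kernel.

Fix the ordering of $B$ and sum over the orderings of $I$. The integrals in $z_1,\ldots,z_{j-1}$ combine to
$$\widetilde C(t_B):=\int_{(0,\infty)^I}C(t_I,t_B)\prod_{i\in I}t_i^{s_i}\frac{dt_i}{t_i}.$$
By tameness, this converges absolutely when $\Re(s_i)$ is large for $i\in I$. It lies in the same finite-dimensional space. Summing over the orderings of $B$ shows that the residue of \eqref{rep} is $J(\widetilde C)$. For $I=\varnothing$, the same conclusion holds with $\widetilde C=C$.

\smallskip
\noindent\emph{Step 2: discard the scaleless terms.}
Let $W\subset X_I$ be a flat with $d\dim W-2m=c$. Then $B(W)\subset B$.

Suppose that $B(W)\neq B$. If $|B|$ were $1$, we would have $W=\{0\}$ and $c=-2m$, which was excluded. So $|B|\geq2$. Moreover, $U_W$ is independent of $t_i$ for $i\in B\setminus B(W)$.

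Suppose instead that $B(W)=B$ and that $W$ is not connected. Choose a decomposition $W=W'\oplus W''$ that witnesses this. The Gram matrix is block diagonal in an adapted basis, so $U_W$ is homogeneous in the variables of the forms that vanish on $W''$. These forms make up a nonempty proper subset of $B$.

In both cases Lemma \ref{lem:scaleless} applies. The part $C_0(t_I,\cdot)$ of $C(t_I,\cdot)$ that comes from these flats therefore lies in a fixed finite-dimensional space on which $J$ vanishes.

\smallskip
\noindent\emph{Step 3: sum the remaining terms.}
The equality $B(W)=B$ forces $W=X_I$. Hence $C=C_0$, and there is no pole, unless the following conditions hold: $X:=X_I$ is connected, $B(X)=B$, $c=d\dim X-2m$ for some $m\in\Z_{\geq0}$, and $\chi$ is trivial on $\Lambda_X$.

Under these conditions, $C-C_0$ is the contribution of the flats $Y\supset X$. By Lemma \ref{lem:mobius} it equals
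$$\frac{(-\pi)^m}{m!\,v^{\dim X}}\sum_{\substack{y\in\Lambda^r/\Lambda_X\\L_i(y)\neq0\ (i\in I)}}\chi(y)\exp\Bigl(-\pi\sum_{i\in I}t_i^2|L_i(y)|^2\Bigr)\frac{S_X(t_B;y)^m}{U_X(t_B)^{d/2}}.$$
Its integral over $t_I$ converges absolutely and can be computed term by term. The integral of $C_0$ then converges too, and $J$ annihilates it. Dividing by $\prod_{i=1}^N\gamma(s_i)$ gives \eqref{residue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poles}]
Let $X$ be connected and put $B=B(X)$. The function $S_X(\cdot\,;y)$ is zero if $y\in\R^d\otimes(X+X_B)$, and is positive otherwise. So \eqref{residue} vanishes if $X$ is split and $m\geq1$. Together with Proposition \ref{prop:residue}, this proves the assertion for general $\chi$.

Let $\chi$ be trivial. Fix large real values of $s_i$ for $i\notin B$. Represent $\Lambda^r/\Lambda_X$ by a complementary sublattice, and let $\nu$ place the mass $\prod_{i\notin B}|L_i(y)|^{-s_i}$ at the point $(L_i(y))_{i\in B}$, for each $y$ in the primed sum of \eqref{residue}. The argument of $J$ is then the function $G$ of Proposition \ref{prop:nonzero}.

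A lattice is not covered by finitely many proper subspaces of its real span. Hence $\nu\neq0$, which gives $G\neq0$ when $m=0$. If $X$ is not split, the same fact provides an admissible $y$ outside $\R^d\otimes(X+X_B)$, so $G\neq0$ for all $m$. By Proposition \ref{prop:nonzero}, the residue is not identically zero.
\end{proof}

\begin{example}
The poles of the three-body sum \eqref{triangle} are
$$s_1+s_2+s_3=2d,\qquad s_i+s_j=d-2m\quad(i<j,\ m\geq0).$$
For the flat $y=0$ we have $B=\{1,2\}$, $U=t_1^2+t_2^2$ and $S=t_1^2t_2^2|y|^2/U$. The two sectors combine to a beta integral. Formula \eqref{residue} then gives the residue along $s_1+s_2=d-2m$ as
$$\frac{2\pi^{d/2}}{v}\cdot\frac{(-1)^m(s_1/2)_m(s_2/2)_m}{m!\,\Gamma(d/2+m)}\,\zeta_\Lambda(s_3-2m),$$
where $(x)_m$ is the rising factorial.
\end{example}

\section{Values and derivatives at nonpositive even points}
\begin{proof}[Proof of Theorem \ref{thm:values}]
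Fix an ordering $\sigma=(i_1,\ldots,i_N)$, and write $k:=i_1$. By Lemma \ref{lem:mellin}, the function
$$\Psi_\sigma(w):=w_1\cdots w_N\ \M\Theta_\sigma(w_1-2n_{B_1},\ldots,w_N-2n_{B_N})$$
is holomorphic near $w=0$. We determine it to first order from two restrictions.

\smallskip
\noindent\emph{Step 1: the hyperplane $w_1=0$.}
Apply Lemma \ref{lem:expansion} with $B=[N]$. Then $W=Y$ and $S_W=0$, so the expansion of $\theta_Y$ at $z_1=0$ contains at most the one power $z_1^{-d\dim Y}$. Hence $[z_1^{2|\bn|}]\Theta_\sigma$ equals $\mu_0$ if $\bn=0$, and is zero otherwise. Since $w\int_0^1z^{w-1}dz=1$, we get
\begin{equation}\label{step1}
\Psi_\sigma(0,w_2,\ldots,w_N)=\begin{cases}\mu_0,&\bn=0,\\0,&\bn\neq0.\end{cases}
\end{equation}
In particular, $\Psi_\sigma(w)=\Psi_\sigma(w_1,0,\ldots,0)+O(|w|^2)$.

\smallskip
\noindent\emph{Step 2: the axis $w_2=\cdots=w_N=0$.}
Let $f(z_1)$ be the coefficient in $\Theta_\sigma$ of
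$$\prod_{j\geq2}z_j^{2n_{B_j}}=\prod_{i\neq k}(t_i/t_k)^{2n_i}.$$
For $N\geq2$, we first extract the coefficient in $z_2$, using Lemma \ref{lem:expansion} with $I=\{k\}$. If $Y\cap\ker L_k\neq\{0\}$, Lemma \ref{lem:negative} shows that $Y$ contributes nothing to $f$. The remaining flats are $\{0\}$ and the lines $X$ with $k\in B(X)$. For these, $U_W=1$ and $S_W=\sum_{i\neq k}t_i^2|L_i(y)|^2$.

Put $\gamma_i:=(-\pi)^{n_i}/n_i!$, which is the residue of $\gamma$ at $-2n_i$. We obtain
$$f(z_1)=z_1^{2|\bn|-2n_k}\sum_{Y\cap\ker L_k=\{0\}}\mu(Y)\sum_{y\in\Lambda_Y}\chi(y)e^{-\pi z_1^2|L_k(y)|^2}\prod_{i\neq k}\gamma_i|L_i(y)|^{2n_i}.$$
For $N=1$ this is just \eqref{Theta}. The terms with $y=0$ add up to a multiple of a power of $z_1$, and that multiple is zero because $f$ decays rapidly.

Write $y=\lambda\otimes u_X$ in the other terms and integrate. With
\begin{align*}
g_i(w)&:=w\,\gamma(w-2n_i)/\gamma_i=1+O(w),\\
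R_k(w)&:=\sum_{\substack{\dim X=1\\k\in B(X)}}\mu(X)\,|L_k(u_X)|^{-w}\,\zeta_\Lambda(w-2|\bn|,\chi_X)\prod_{i=1}^NL_i(u_X)^{2n_i},
\end{align*}
the result is
$$\Psi_\sigma(w_1,0,\ldots,0)=\gamma_1\cdots\gamma_N\,g_k(w_1)R_k(w_1).$$
Comparison with \eqref{step1} gives $R_k(0)=\mu_0$ for $\bn=0$, and $R_k(0)=0$ otherwise.

\smallskip
\noindent\emph{Step 3: the sum over sectors.}
Put $|\ba|:=\sum_ia_i$ and $p_\sigma:=\prod_ja_{i_j}/a_{B_j}$. The number $p_\sigma$ is the probability of obtaining $\sigma$ when the indices are drawn without replacement, with probabilities proportional to the $a_i$. Hence the sum of $p_\sigma$ over the orderings that begin with $k$ is $a_k/|\ba|$. From \eqref{rep},
$$Z(-2\bn+\varepsilon\ba,\chi)=\frac{\sum_\sigma p_\sigma\Psi_\sigma(\varepsilon a_{B_1},\ldots,\varepsilon a_{B_N})}{\prod_i\gamma_i\,g_i(\varepsilon a_i)}.$$
The right side is holomorphic at $\varepsilon=0$. By Steps 1 and 2 it equals
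$$\sum_{k=1}^N\frac{a_k}{|\ba|}\cdot\frac{g_k(\varepsilon|\ba|)}{\prod_ig_i(\varepsilon a_i)}\,R_k(\varepsilon|\ba|)+O(\varepsilon^2).$$

If $\bn=0$, all the $g_i$ are equal, so the quotient of the $g_i$ is $1+O(\varepsilon^2)$. If $\bn\neq0$, that quotient is $1+O(\varepsilon)$ and $R_k(0)=0$. In both cases
$$Z(-2\bn+\varepsilon\ba,\chi)=R_1(0)+\varepsilon\sum_{k=1}^Na_kR_k'(0)+O(\varepsilon^2).$$
The two formulas follow from $\zeta_\Lambda(0,\psi)=-1$ and from $\zeta_\Lambda(-2j,\psi)=0$ for $j\geq1$.
\end{proof}

For $\bn=0$, the equality $R_k(0)=\mu_0$ says that
$$\sum_{\dim X=1,\ k\in B(X)}\mu(X)=-\mu_0,$$
which is a case of Weisner's theorem. It simplifies Theorem \ref{thm:values} for the trivial character.

\begin{corollary}\label{cor:diagonal}
We have
$$Z(s,\ldots,s)=\mu_0+s\Bigl(-N\mu_0\zeta_\Lambda'(0)+\sum_{\dim X=1}\mu(X)\sum_{i\in B(X)}\log|L_i(u_X)|\Bigr)+O(s^2).$$
\end{corollary}

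\section{Graph zeta functions and modular graph functions}
The standard facts on graphic and cographic arrangements used below can be found in \cite{Oxley,Stanley,Welsh}.

\begin{proof}[Proof of Theorems \ref{thm:graph-poles} and \ref{thm:graph-values}]
Take the forms $L_e=x_p-x_q$ for the edges $e=\{p,q\}$, with $x_0=0$. The nonzero flats correspond to the contractible partitions: the flat $X_\PP$ consists of the vectors that are constant on each block. It has dimension $|\PP|-1$, and $B(X_\PP)=B(\PP)$.

The restricted forms define the cycle matroid of $\Gamma/\PP$. This matroid is connected exactly when $\Gamma/\PP$ has no cut vertex. A split flat $X$ gives a decomposition $V=X\oplus X_{B(X)}$ in which every form vanishes on one summand. If $\Gamma$ has no cut vertex, then $V$ is connected, and so $V$ is the only nonzero split flat. Theorem \ref{thm:graph-poles} now follows from Theorem \ref{thm:poles}.

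For any connected $\Gamma$ we have $\sum_X\mu(X)q^{\dim X}=P_\Gamma(q)/q$, and hence $\mu_0=P_\Gamma'(0)$. A one-dimensional flat is generated by the indicator vector of a set of vertices, so $L_e(u_X)\in\{0,\pm1\}$. The logarithms in Corollary \ref{cor:diagonal} therefore vanish, which gives the expansion in Theorem \ref{thm:graph-values}. The zeros at negative even integers are given by Theorem \ref{thm:values}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mgf}]
Identify the lattice of integer flows on $\Gamma$ with $\Z^r$, and let $L_e$ be the flow through $e$. These forms are nonzero because $\Gamma$ has no bridge. Here $\sum_X\mu(X)q^{\dim X}=F_\Gamma(q)$, so $\mu_0=F_\Gamma(0)$. The one-dimensional flats are generated by unit flows around cycles, and again $L_e(u_X)\in\{0,\pm1\}$.

For $\Lambda=(\Im\tau)^{-1/2}(\Z+\tau\Z)$ we have $\mathcal C_\Gamma(s;\tau)=Z(2s,\ldots,2s)$. Kronecker's first limit formula \cite{Siegel}, moved to the origin by the functional equation, reads
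$$2\zeta_\Lambda'(0)=-\log\bigl(4\pi^2\,\Im\tau\,|\eta(\tau)|^4\bigr).$$
Inserting this in Corollary \ref{cor:diagonal} finishes the proof.
\end{proof}

\end{document}
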